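# THE ROLLING OF AN UNBALANCED BALL ON A PLANE AND A SPHERE. POLYNOMIAL INTEGRALS AND ADMISSIBLE POTENTIALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borisov and Mamaev found a quadratic integral for the free rolling of an unbalanced, dynamically nonsymmetric ball on a plane and a sphere. We prove that this integral and the energy generate all integrals polynomial in the velocities, even locally. It follows that no potential and no rotor can give the ball two additional independent polynomial integrals. We then find all potentials and rotors for which an additional integral of degree at most three exists. A rotor is never admissible. There is exactly one family of nonconstant potentials, and it carries a new integral. The nonexistence results hold for every mass distribution that is neither balanced nor axisymmetric, on the plane and on all spheres except for one ratio of radii.

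We also determine the potentials to which the integral extends for a body with a flat face rolling on a sphere.

**Contents**

1. Equations of Motion and Known Integrals
2. Free Ball
3. Ball with a Rotor in a Potential Field
4. Body with a Flat Face on a Sphere
5. Conclusions

## 1. Equations of Motion and Known Integrals

Consider a ball of mass $m$ and radius $R$ with central tensor of inertia $\mathbf I$. Let $a$ join its center of mass to its geometrical center, and let $\gamma$ be the unit normal at the contact point, whose radius vector is $r=R\gamma+a$. With a constant gyrostatic moment $S$ and a potential $U(\gamma)$, rolling without sliding is described in the body frame by [1]

$$
\dot M=(M+S)\times\omega+m(r,\dot r)\,\omega+\kappa\,\gamma\times\nabla U,\qquad \dot\gamma=\kappa\,\gamma\times\omega, \tag{1.1}
$$

where $M=\mathbf I\omega+m\,r\times(\omega\times r)$. On a plane $\kappa=1$. On a sphere of radius $R_0$ we have $\kappa=R_0/(R_0+R)$ for exterior contact and $\kappa=R_0/(R_0-R)$ for interior contact. Thus $\kappa$ is real and nonzero.

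The energy $H=\frac12(M,\omega)+U$ is always conserved. For the *free* ball ($U=0$, $S=0$), A. V. Borisov and I. S. Mamaev [1] discovered the integral

$$
F=M^2-mr^2(M,\omega). \tag{1.2}
$$

They describe it as the only one but give no proof. They also report that they could not extend it to a rotor or to the Brun field.

Two subcases are classical.

- The balanced ball, $a=0$, is integrable for $\kappa=1$ (S. A. Chaplygin [2]) and for $\kappa=-1$ (A. V. Borisov and Yu. N. Fedorov [3]).
- The axisymmetric ball, $\mathbf I=c_0+c\,a\otimes a$, is integrable on a plane and on every sphere (E. J. Routh, P. Woronetz; see [1]).

We call every other ball **asymmetric**. Yu. N. Fedorov, L. C. García-Naranjo and J. C. Marrero [4] proved that an asymmetric ball on a plane has no smooth invariant measure. This does not exclude further integrals.

A *polynomial integral* will mean an integral polynomial in $\omega$ whose coefficients are $C^\infty$ on a connected open set $\Omega\subset S^2$ on which $U$ is smooth. The set $\Omega$ may be arbitrarily small.

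In all proofs we choose units with $m=R=1$ and write

$$
s=r^2,\qquad E=(M,\omega),\qquad \Lambda=\mathbf I-r\otimes r,\qquad j=(M,r)=(\mathbf I\omega,r).
$$

Then $M=(\Lambda+s)\omega$, and (1.1) gives

$$
F=(\mathbf I\omega)^2+s(\mathbf I\omega,\omega)-2j\,(r,\omega),\qquad
\dot F=2(\Lambda\omega,\;S\times\omega+\kappa\,\gamma\times\nabla U). \tag{1.3}
$$

For the free ball we also have

$$
\frac{dj}{dt}=(\mathbf I\omega\times\omega,r)+(\mathbf I\omega,\dot r)=\bigl((\kappa-1)\gamma-a,\;\omega\times\mathbf I\omega\bigr). \tag{1.4}
$$

## 2. Free Ball

**a. Uniqueness of the integral.** Nonintegrability of a rolling body was established by H. R. Dullin and A. Tsygvintsev [5] for a heavy ellipsoidal rattleback, under restrictions on its parameters. They used the monodromy along a particular solution. The argument below needs no particular solution and no plane of symmetry.

**Theorem 1.** *Let the ball be asymmetric and free, and let $\kappa\ne2$. Then every polynomial integral is a polynomial in $H$ and $F$ with constant coefficients.*

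**Corollary.** *Let the ball be asymmetric and let $\kappa\neq2$. For arbitrary $U$ and $S$, any three polynomial integrals of (1.1) are algebraically dependent.*

Indeed, the part of highest degree of a polynomial integral is an integral of the free ball. By Theorem 1, the integrals of degree at most $N$ therefore form a space of dimension $O(N^2)$. Three algebraically independent integrals would make this dimension grow at least as $N^3$.

*Remark.* The homogeneous components in $\omega$ of an integral of the free ball are themselves integrals. Hence, under the hypotheses of Theorem 1, an integral analytic near $\Omega\times\{\omega=0\}$ is functionally dependent on $H$ and $F$.

The proof combines two known ideas: counting jets of polynomial integrals, as B. Kruglikov and V. Matveev do for geodesic flows [6], and Poincaré's method of a small parameter. The small parameter will not be a parameter of the body. It will measure the distance to infinity on the complex sphere $\gamma^2=1$.

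**b. The equations at infinity.** Put $D=-i\,d/dt$, the derivative being taken along the free motion, and $p\wedge p'=-i\,p\times p'$. Let

$$
\mathbf e(x)=\Bigl(\tfrac{1-x^2}{2},\ \tfrac{i(1+x^2)}{2},\ x\Bigr),\qquad \mathbf f=(1,-i,0).
$$

The nonzero scalar products of $\mathbf e,\mathbf e',\mathbf f$ are $(\mathbf e,\mathbf f)=(\mathbf e',\mathbf e')=1$. Moreover,

$$
\mathbf e\wedge\mathbf e'=\mathbf e,\qquad \mathbf e'\wedge\mathbf f=\mathbf f,\qquad \mathbf f\wedge\mathbf e=\mathbf e'.
$$

Introduce rational coordinates $x,y$ on the complex sphere and velocities $u,q,v$ by

$$
\gamma=\mathbf e/y+y\,\mathbf f/2,\qquad \omega=u\,\mathbf e+q\,\mathbf e'+vy\,\mathbf f .
$$

The equation $D\gamma=\kappa\,\gamma\wedge\omega$ becomes

$$
Dx=-\kappa y\,(v-yu/2),\qquad Dy=-\kappa yq. \tag{2.1}
$$

Define the functions of $x$

$$
B=(a,\mathbf e),\quad \Delta=(\mathbf I\mathbf e,\mathbf e),\quad \alpha=\Delta-B^2,\quad \delta=\frac{\Delta'}{2\Delta},\quad w=B'-B\delta .
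$$

If $\Delta=cB^2$ with constant $c$, the quadratic form $\mathbf I-c\,a\otimes a$ vanishes on the isotropic cone and is therefore scalar. So for an asymmetric ball, $B\not\equiv0$ and $\Delta/B^2$ is not constant. In particular, **none of $B,\Delta,\alpha,w$ vanishes identically**. This is the only way in which asymmetry enters this section.

Give $y$ the weight 2, $q$ the weight 1, and $x,u,v$ the weight 0. Let $O_k$ denote a polynomial in $u,q,v$ with coefficients in $\mathbb C(x)((y))$, all of whose terms have weight at least $k$. Set

$$
\hat u=u+\delta q,\qquad \hat v=v+wq .
$$

**Lemma 1.** *We have*

$$
E=2Bq^2/y+\alpha u^2+2Buv-v^2+O_1,\qquad yF=-2\Delta\hat u\hat v+O_2, \tag{2.2}
$$

$$
\begin{aligned}
D\hat u&=\hat u\,\bigl[-q+y\bigl(wu+(1+\kappa)\delta v\bigr)\bigr]+O_3,\\
D\hat v&=\hat v\,\bigl[(1-\kappa)q-y\bigl(wu+(1-\kappa)\delta v\bigr)\bigr]+O_3,\\
Dq&=-\frac\kappa2q^2+\frac{y}{2B}\bigl(\alpha u^2+\kappa Buv+(1-\kappa)v^2\bigr)+O_3 .
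\end{aligned} \tag{2.3}
$$

*Proof.* Direct substitution gives

$$
s=2B/y+O_0,\qquad \omega^2=q^2+2yuv,\qquad (r,\omega)=v+Bu+B'q+O_2,
$$

$$
(\mathbf I\omega,\omega)=\Delta\hat u^2+O_2,\qquad yj=\Delta\hat u+O_2 .
$$

Inserting these in $E=(\mathbf I\omega,\omega)+s\omega^2-(r,\omega)^2$ and in (1.3), we obtain (2.2).

Next, $\mathbf I\omega=n_2\mathbf e+n_1\mathbf e'+n_0\mathbf f$, where $n_0=\Delta\hat u+O_2$, $n_1=\Delta\delta u+O_1$ and $n_2=O_0$. Thus

$$
\omega\wedge\mathbf I\omega=(un_1-qn_2)\,\mathbf e+(vyn_2-un_0)\,\mathbf e'+(qn_0-vyn_1)\,\mathbf f .
$$

By (1.4),

$$
Dj=(\kappa-1)\Delta(\hat uq/y-\delta uv)+\Delta wu^2+O_1 .
$$

Together with (2.1) and the conservation of $E$ and $F$, this gives

$$
D(yj)=\Delta\hat u\bigl[-q+y\bigl(wu+(1-\kappa)\delta v\bigr)\bigr]+O_3,\qquad D(yF)=-\kappa q\,yF,\qquad DE=0. \tag{2.4}
$$

We claim that $D$ raises weights by at least one. This holds for $x$ and $y$ by (2.1). Suppose it failed for $u$, $q$ or $v$. Then the lowest part of $D$ would be a nonzero derivation in $u,q,v$, and by (2.4) it would annihilate the leading parts of $yj$, $yF$ and $E$. This is impossible, because these leading parts are algebraically independent functions of $u,q,v$.

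We may therefore differentiate the remainders, with $DO_k\subset O_{k+1}$. Since $D\Delta=-2\kappa\Delta\delta yv+O_4$, the three relations (2.4) give the three formulas (2.3) in turn. ∎

**c. Jets of integrals.** Consider a vector field

$$
\ell_1\partial_{z_1}+\ell_2\partial_{z_2}+\sum_{k=1}^3Q_k\partial_{\omega_k}.
$$

Here the $\ell_i$ are linear and the $Q_k$ are quadratic in the velocities, and their coefficients are formal series in $z=(z_1,z_2)$ over a field of characteristic zero. Assume that $\ell_1,\ell_2$ are independent at $z=0$.

**Lemma 2.** *A formal integral, homogeneous of degree $N$ in the velocities, is determined by its $N$-jet at $z=0$.*

*Proof.* Freeze $\ell_1,\ell_2$ at $z=0$. The lowest Taylor term of the integral, say of order $n$, is annihilated by $\ell_1\partial_{z_1}+\ell_2\partial_{z_2}$. It therefore equals $c(\omega)(\ell_1z_2-\ell_2z_1)^n$ with $c$ rational. Both $c\ell_1^n$ and $c\ell_2^n$ are polynomials, so $c$ is a polynomial, and $n\le N$. ∎

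Thus each Taylor term of order greater than $N$ is found from the lower ones by an injective linear system. We use three consequences.

1. The derivatives of order $N+1$ of a smooth integral are linear combinations of the lower ones. So a smooth integral whose $N$-jet vanishes at one point vanishes on all of $\Omega$.
2. Let $\sigma_n$ be the dimension of the space of $n$-jets satisfying the equation through order $n-1$. For $n\ge N$ the sequence $\sigma_n$ is nonincreasing, and it stabilizes at the dimension of the space of formal integrals.
3. Suppose the coefficients of the field lie in $\mathbb C[[\varepsilon,z]]$ and $\ell_1,\ell_2$ are independent at $\varepsilon=z=0$. If a formal integral over $\mathbb C((\varepsilon))$ has no negative powers of $\varepsilon$ in its $N$-jet, then it has none at all. Otherwise the most singular part of the first offending Taylor term would be a nonzero solution, of order greater than $N$, of the equation in the proof of Lemma 2.

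**d. The limit system.** Choose $x_0$ at which $B,\Delta,\alpha,w$ are nonzero and all coefficients of the above expansions are regular. Only finitely many values are excluded. A subscript 0 on a function of $x$ denotes its value at $x_0$. Put $b=\sqrt{2B_0}$ and substitute

$$
x=x_0-\kappa b\,\varepsilon\xi,\quad y=\varepsilon^2e^{-\kappa\theta},\quad
q=\varepsilon b^{-1}e^{-\kappa\theta/2}Z,\quad \hat u=Le^{-\theta},\quad \hat v=Ke^{(1-\kappa)\theta}.
$$

The new position variables are $\xi,\theta$, and the new velocities are $Z,L,K$. Write

$$
W=\alpha_0L^2e^{-2\theta}+2B_0LKe^{-\kappa\theta}-K^2e^{2(1-\kappa)\theta},
$$

$$
\varphi_1=Le^{-(1+\kappa/2)\theta},\qquad \varphi_2=Ke^{-(3\kappa/2-1)\theta}.
$$

By (2.1) and Lemma 1, the field $\mathcal D=\varepsilon^{-1}be^{\kappa\theta/2}D$ has coefficients in $\mathbb C[[\varepsilon,\xi,\theta]]$. At $\varepsilon=0$ it becomes

$$
\mathcal D_0=Z\,\partial_\theta-\tfrac12W_\theta\,\partial_Z+\varphi_2\,\partial_\xi .
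$$

Furthermore, $E=E_0+O(\varepsilon)$ with $E_0=Z^2+W$, and

$$
\begin{aligned}
\mathcal DL&=\varepsilon bL\bigl(w_0\varphi_1+(1+\kappa)\delta_0\varphi_2\bigr)+O(\varepsilon^2),\\
\mathcal DK&=-\varepsilon bK\bigl(w_0\varphi_1+(1-\kappa)\delta_0\varphi_2\bigr)+O(\varepsilon^2).
\end{aligned} \tag{2.5}
$$

So the limit system has the integrals $E_0,L,K$, whereas $\varepsilon^2F$ tends to $-2\Delta_0LK$. We shall show that only functions of $E_0$ and $LK$ survive the perturbation.

Every element of $\mathbb C[[\theta]][Z,L,K]$ can be written uniquely as $\Gamma^0+Z\Gamma$ with $\Gamma^0,\Gamma\in\mathbb C[[\theta]][E_0,L,K]$. In this representation

$$
\mathcal D_0(\Gamma^0+Z\Gamma)=Z\,\Gamma^0_\theta+\bigl[(E_0-W)\Gamma_\theta-\tfrac12W_\theta\Gamma\bigr]. \tag{2.6}
$$

**Lemma 3.** *Let $\kappa\ne0,2$ and $P,Q\in\mathbb C[E_0,L,K]$. If*

$$
(E_0-W)\Gamma_\theta-\tfrac12W_\theta\Gamma=P\varphi_1+Q\varphi_2,
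$$

*then $\Gamma=P=Q=0$.*

*Proof.* Suppose not. We first reduce $W$ to a single exponential $ce^{-2\mu\theta}$ with $c\ne0$.

**Case $0<\kappa<2$.** Divide $\Gamma,LP,KQ$ by their largest common power of $K$. Then put $K=0$ and give $L$ a generic value. Here $\mu=1$, and we set

$$
p_1=1+\kappa/2,\qquad p_2=3\kappa/2-1 .
$$

**Case $|\kappa-1|>1$.** Do the same with the roles of $L$ and $K$ exchanged. Here $\mu=\kappa-1$, and we set

$$
p_1=\frac{1+\kappa/2}{\mu}=\frac12+\frac3{2\mu},\qquad p_2=\frac{3\kappa/2-1}{\mu}=\frac32+\frac1{2\mu}.
$$

In both cases

$$
-1<p_1,p_2<2,\qquad 0<|p_1-p_2|<2 .
$$

Taking $\mu\theta$ as the new $\theta$, we arrive at

$$
(E_0-ce^{-2\theta})\Gamma_\theta+ce^{-2\theta}\Gamma=P_1(E_0)e^{-p_1\theta}+P_2(E_0)e^{-p_2\theta}, \tag{2.7}
$$

where $\Gamma,P_1,P_2$ are not all zero.

Comparing powers of $E_0$ from the top shows that $\Gamma$ is a finite sum of terms $g(\theta,E_0)e^{-\lambda\theta}$, with $g$ polynomial and $\lambda$ real. The left side of (2.7) takes such a term to

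$$
E_0(g_\theta-\lambda g)e^{-\lambda\theta}-c\bigl(g_\theta-(\lambda+1)g\bigr)e^{-(\lambda+2)\theta}.
$$

Hence (2.7) splits according to the class of $\lambda$ modulo 2, and each class contains at most one of the $p_i$.

Suppose $\Gamma$ has terms in some class, and let $\lambda_-\le\lambda_+$ be their extreme exponents. The coefficient of $e^{-\lambda_-\theta}$ shows that $\lambda_-=0$ or $\lambda_-=p_i$. The coefficient of $e^{-(\lambda_++2)\theta}$ shows that $\lambda_+=-1$ or $\lambda_+=p_i-2$. It follows that

$$
-1<\lambda_-\le\lambda_+<0 .
$$

This leaves only $\lambda_-=p_i$ and $\lambda_+=p_i-2$, contradicting $\lambda_-\le\lambda_+$. So $\Gamma=0$, and then $P_1=P_2=0$, a contradiction. ∎

**Lemma 4.** *For $\kappa\ne0,2$, every integral of $\mathcal D_0$ in $\mathbb C[[\xi,\theta]][Z,L,K]$ is a polynomial in $E_0,L,K$.*

*Proof.* For integrals independent of $\xi$, this follows from (2.6) and Lemma 3.

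By Lemma 2, the integrals of a fixed degree form a finite-dimensional space. Both $\partial_\xi$ and

$$
\mathcal S=\partial_\theta+L\partial_L-(1-\kappa)K\partial_K-\tfrac\kappa2\,\xi\,\partial_\xi
$$

commute with $\mathcal D_0$, because $\mathcal SW=0$ and $\mathcal S\varphi_2=-\frac\kappa2\varphi_2$. They therefore act on this space. Since $[\mathcal S,\partial_\xi]=\frac\kappa2\partial_\xi$, the operator $\partial_\xi$ is nilpotent on it.

If $\partial_\xi$ were nonzero, there would be an integral $\xi\,\Phi(E_0,L,K)+\widetilde G$ with $\Phi\neq0$ and $\widetilde G$ independent of $\xi$. Then $\mathcal D_0\widetilde G=-\Phi\varphi_2$, contrary to (2.6) and Lemma 3. ∎

**e. Proof of Theorem 1.** It suffices to consider homogeneous integrals of degree $N$. Let $\nu_N$ be the number of monomials $E^iF^k$ of this degree. By (2.2) these monomials are linearly independent.

*Step 1: the first-order obstruction.* Let $G$ be a formal integral of $\mathcal D$ with no negative powers of $\varepsilon$. By Lemma 4,

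$$
G=\Phi(E,L,K)+\varepsilon G_1+O(\varepsilon^2),
$$

where $\Phi$ is a polynomial and $E$ is the exact integral. By (2.5), the terms of order $\varepsilon$ in $\mathcal DG=0$ give

$$
\mathcal D_0G_1=-bw_0\,(L\Phi_L-K\Phi_K)\,\varphi_1+Q\varphi_2,\qquad Q\in\mathbb C[E_0,L,K].
$$

The right side does not contain $\xi$, so $\partial_\xi G_1$ is an integral of $\mathcal D_0$. By Lemma 4, $G_1=\xi\,\Phi_1(E_0,L,K)+\widetilde G$ with $\widetilde G$ independent of $\xi$. Hence

$$
\mathcal D_0\widetilde G=-bw_0\,(L\Phi_L-K\Phi_K)\,\varphi_1+(Q-\Phi_1)\varphi_2 .
$$

Since $w_0\ne0$, formula (2.6) and Lemma 3 give $L\Phi_L=K\Phi_K$. Thus $G|_{\varepsilon=0}$ is a polynomial in $E_0$ and $LK$.

*Step 2: counting at one point.* Consider the formal integrals of degree $N$ over $\mathbb C((\varepsilon))$. Choose a basis whose $N$-jets contain no negative powers of $\varepsilon$ and remain independent at $\varepsilon=0$. By consequence 3 of Lemma 2, Step 1 applies to each basis element, so the basis has at most $\nu_N$ elements.

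Our substitution is an invertible formal change of variables over $\mathbb C((\varepsilon))$, centered at the point $(x,y)=(x_0,\varepsilon^2)$. By consequence 2, $\sigma_n\le\nu_N$ at this point for some $n\ge N$.

*Step 3: return to the real sphere.* The number $\sigma_n$ is the dimension of the kernel of a matrix whose entries are rational functions of $(x,y)$. The rank of this matrix at $(x_0,\varepsilon^2)$ does not exceed its generic rank. Consequently $\sigma_n\le\nu_N$ on a nonempty Zariski open subset of the complex sphere, and this subset meets $\Omega$.

At a point of the intersection, the $n$-jet of any smooth integral of degree $N$ coincides with that of a linear combination of the $E^iF^k$. By consequence 1, the two functions coincide over all of $\Omega$. ∎

## 3. Ball with a Rotor in a Potential Field

**a. The admissible fields.** For the balanced ball on a plane, the integral $M^2$ extends to the Brun field (V. V. Kozlov [7]) and to a rotor (A. P. Markeev; see [1]). A. V. Tsiganov [8] studied such extensions for that ball by the Bertrand–Darboux method, which we also use below. For the asymmetric ball the answer is different.

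Suppose that $a$ lies on the third principal axis, $a=|a|e_3$, and put $d_i=I_3-I_i-ma^2$ for $i=1,2$. Consider the condition

$$
d_1d_2=m^2R^2a^2 . \tag{3.1}
$$

For an asymmetric ball $d_1\neq d_2$, so under (3.1) we may number the axes so that $|d_1|<|d_2|$. Define two unit vectors and a potential by

$$
\gamma_\pm=\Bigl(0,\ \pm\sqrt{1-d_1/d_2},\ mR|a|/d_2\Bigr),\qquad
U=\frac{\mu}{|\gamma-\gamma_+|\,|\gamma-\gamma_-|}. \tag{3.2}
$$

Thus $U$ is inversely proportional to the product of the distances from the contact point to two marked points of the ball. Condition (3.1) can be met arbitrarily near a homogeneous ball: take $|a|$ small, $d_1=mR|a|/2$ and $d_2=2mR|a|$.

**Theorem 2.** *Let the ball be asymmetric and let $\kappa\ne2$. A polynomial integral of degree at most three, other than a linear combination of $1$ and $H$, exists if and only if $S=0$ and one of the following holds:*

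1. *$U$ is constant;*
2. *$a$ lies on a principal axis, (3.1) holds, and $U$ is given by (3.2) up to an additive constant.*

*In the second case, with $U$ as in (3.2), the integral is*

$$
\boxed{\;\widetilde F=M^2-mr^2(M,\omega)+2\bigl(I_3-m(a,r)\bigr)\,U\;} \tag{3.3}
$$

*up to linear combinations with $1$ and $H$. The function (3.3) is an integral for $\kappa=2$ as well.*

In particular, no nonconstant potential that is smooth on the whole sphere is admissible. This rules out gravity and the Brun field.

*Remark.* The function (3.2) has occurred in a different problem. A. P. Veselov and Y. Ye [9] found it as the potential of an integrable Hamiltonian system, a particle on a sphere in the field of a Dirac monopole. To our knowledge, condition (3.1) and the integral (3.3) are new.

By Theorem 1, the part of highest degree of the integral sought is a combination of $E$ and $F$, and there are no linear integrals of the free ball. After subtracting a multiple of $H$ and rescaling, we may take the integral to be

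$$
F+G_1+V(\gamma),
$$

with $G_1$ a linear form in $\omega$. The proof of Theorem 2 occupies the next two paragraphs.

**b. The rotor must be absent.** Along the free motion,

$$
\frac{d}{dt}\,2(S,M)=-2(\Lambda\omega,S\times\omega)+2\kappa\,(a,\gamma\times\omega)(S,\omega).
$$

By (1.3), the quadratic terms in the conservation law then say that the linear form $G=\bigl(2(S,M)-G_1\bigr)/2\kappa$ satisfies

$$
DG=(a,\gamma\wedge\omega)(S,\omega). \tag{3.4}
$$

Since $\nu_1=0$, Step 3 above shows that the linear system for a sufficiently high jet of $G$ is injective at a generic point. Its coefficients are rational, so by Cramer's rule the coefficients of $G$ are rational in $(x,y)$. We may therefore expand

$$
G=y^n(g_1\hat u+g_2\hat v+g_3q)+(\text{higher powers of }y),
$$

where $n$ is an integer and $g_1,g_2,g_3\in\mathbb C(x)$.

Assume $S\ne0$, so that $\beta=(S,\mathbf e)\not\equiv0$. Then $G\ne0$, and we choose $n$ so that the $g_i$ are not all zero. The right side of (3.4) is

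$$
B\beta\,\hat uq/y+\bigl[B(\beta'-\delta\beta)q^2/y-B'\beta\,\hat u\hat v\bigr]+O_1 . \tag{3.5}
$$

By (2.1) and (2.3), $DG$ begins with the following terms of weight $2n+1$:

$$
y^nq\,\bigl[-(\kappa n+1)g_1\hat u+(1-\kappa-\kappa n)g_2\hat v\bigr].
$$

Its terms of weight $2n+2$ have the coefficients

$$
\begin{array}{ll}
y^nq^2: & -\kappa\,(n+\tfrac12)\,g_3,\\[2pt]
y^{n+1}\hat u^2: & wg_1+\alpha g_3/(2B),\\[2pt]
y^{n+1}\hat u\hat v: & -\kappa g_1'+(1+\kappa)\delta g_1-wg_2+\kappa g_3/2,\\[2pt]
y^{n+1}\hat v^2: & -\kappa g_2'-(1-\kappa)\delta g_2+(1-\kappa)g_3/(2B).
\end{array}
$$

Since (3.5) begins in weight $-1$, we have $n\le-1$.

If $n\le-2$, all four coefficients vanish. The first three give $g_3=0$, $g_1=0$ and $g_2=0$ in turn, a contradiction.

If $n=-1$, the terms of weight $-1$ give $(\kappa-1)g_1=B\beta$ and $g_2=0$. Hence $\kappa\neq1$ and $g_1\ne0$. In weight 0, expression (3.5) contains neither $\hat v^2$ nor $\hat u^2$. This forces $g_3=0$ and then $wg_1=0$, again a contradiction.

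So $S=0$. Then $G_1$ is a linear integral of the free ball, and therefore $G_1=0$.

**c. The potential.** By (1.3), for any $\kappa$ the function $F+V$ is an integral if and only if

$$
2\Lambda(\gamma\times\nabla U)=\gamma\times\nabla V . \tag{3.6}
$$

Here gradients are tangent to the sphere. Put

$$
C=\mathbf I-a\otimes a,\qquad h=(a,\gamma),\qquad \chi=(C\gamma,\gamma)-2h,
$$

$$
X=\tfrac12\nabla\chi=C\gamma-a-(\chi+h)\gamma .
$$

Let $C_T$ be the restriction of the form $C$ to the tangent plane. The normal and tangential parts of (3.6) are

$$
(X,\gamma\times\nabla U)=0,\qquad \nabla V=2(\operatorname{tr}C_T-C_T)\nabla U .
$$

*Reduction to an equation on level curves.* The first relation says that $U=\psi(\chi)$ near any point where $d\chi\ne0$. We have

$$
X^2=(C^2\gamma,\gamma)-2(Ca,\gamma)+a^2-(\chi+h)^2. \tag{3.7}
$$

Differentiation gives $2(CX,d\gamma)=d(X^2)+(\chi+h)\,d\chi$. Also $\operatorname{tr}C_T=\operatorname{tr}C-\chi-2h$. The second relation therefore becomes

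$$
dV=2\psi'\bigl[(\operatorname{tr}C-2\chi-3h)\,d\chi-d(X^2)\bigr]. \tag{3.8}
$$

This form is closed if and only if $\psi''X^2-3\psi'h$ is constant along the level curves of $\chi$.

Assume that $U$ is nonconstant, and work where $\psi'\ne0$. By (3.7), the quadratic polynomial

$$
\psi''(\tau)\bigl[(C^2\gamma,\gamma)-h^2-2(Ca,\gamma)-2\tau h\bigr]-3\psi'(\tau)\,h \tag{3.9}
$$

is constant on an arc of the curve $\{\gamma^2=1,\ \chi=\tau\}$.

*The level curves.* For all but finitely many $\tau$, the two quadrics defining this curve intersect transversally in $\mathbb{CP}^3$. In the affine part it suffices to avoid the critical values of $\chi$. At infinity, transversality can fail only at an isotropic eigenvector of $C$ orthogonal to $a$. The real and imaginary parts of such a vector would span an eigenplane of $\mathbf I$ orthogonal to $a$, and the ball would be axisymmetric.

A smooth complete intersection of two quadrics in $\mathbb{CP}^3$ is irreducible, and every quadric containing it belongs to their pencil [10, Ch. II, Exercise 8.4]. Hence (3.9) equals $\lambda\chi+\lambda'\gamma^2$ plus a constant, identically in $\gamma\in\mathbb C^3$. Comparing the quadratic and linear parts, we get

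$$
\psi''(C^2-a\otimes a)=\lambda C+\lambda',\qquad 2\psi''Ca+(2\tau\psi''+3\psi')\,a=2\lambda a. \tag{3.10}
$$

*Solution of (3.10).* The matrix $C$ is not scalar. So $\psi''=0$ would give $\lambda=0$ and then $\psi'=0$, which is excluded. Thus $\psi''\ne0$, and the second equation shows that $a$ is an eigenvector of $C$, hence of $\mathbf I$. Write

$$
a=|a|e_3,\qquad C=\operatorname{diag}(c_1,c_2,c_3)=\operatorname{diag}(I_1,I_2,I_3-a^2),\qquad c_1\ne c_2 .
$$

The first two diagonal entries of the first equation give $\lambda/\psi''=c_1+c_2$ and $\lambda'/\psi''=-c_1c_2$. The third entry gives $(c_3-c_1)(c_3-c_2)=a^2$, which is (3.1).

The second equation now reads

$$
2(\tau-\chi_0)\psi''+3\psi'=0,\qquad \chi_0=c_1+c_2-c_3 .
$$

Up to an additive constant, $U$ is therefore a multiple of $|\zeta|^{-1/2}$, where $\zeta=\chi-\chi_0$. On the sphere,

$$
\zeta=d_1+d_2-d_1\gamma_1^2-d_2\gamma_2^2-2|a|\gamma_3
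=d_2\bigl(1-(\gamma,\gamma_+)\bigr)\bigl(1-(\gamma,\gamma_-)\bigr).
$$

Since $|\gamma-\gamma_\pm|^2=2\bigl(1-(\gamma,\gamma_\pm)\bigr)$, we obtain (3.2).

*The integral.* Conversely, under (3.1) we have $C^2-a\otimes a=(c_1+c_2)C-c_1c_2$. Then (3.7) reduces to

$$
X^2=\zeta\,(c_3-\chi-2h)=\zeta\,(d_1\gamma_1^2+d_2\gamma_2^2). \tag{3.11}
$$

With $\psi'=-U/(2\zeta)$, formula (3.8) becomes

$$
dV=2\psi'\bigl[(c_3-h)\,d\zeta+2\zeta\,dh\bigr]=2\,d\bigl[(c_3-h)U\bigr].
$$

Since $c_3-h=I_3-(a,r)$, this proves that (3.3) is an integral for every $\kappa$.

Finally, (3.11) shows that $\chi$ has only the four critical points $\gamma_\pm$ and $\pm e_3$. Removing them leaves $\Omega$ connected. On what remains, the function (3.2) with $\mu\ne0$ has a nonvanishing differential, so the local formula for $U$ continues with the same constants to all of $\Omega$. Theorem 2 is proved. ∎

## 4. Body with a Flat Face on a Sphere

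This problem goes back to P. Woronetz, and it is the remaining system for which the integral (1.2) was found in [1]. Take $m=1$, and direct the third axis along the normal $\gamma$ of the face. This axis need not be principal. The contact point is $r=(\mathbf x,z)$, where $\mathbf x\in\mathbb R^2$ and $z$ is constant. In a potential $U(\mathbf x)$ the equations are

$$
\dot M=M\times\omega+(r,\dot r)\,\omega+\rho\,\gamma\times\nabla U,\qquad \dot r=\rho\,\gamma\times\omega,\qquad \rho=\pm R_0 .
$$

Let $\mathbf I_T$ be the tangential block of $\mathbf I$, let $A=\operatorname{tr}\mathbf I_T-\mathbf I_T$, and let $\mathbf n$ be the tangential part of $\mathbf I\gamma$. We exclude the integrable axisymmetric case, in which $\mathbf n=0$ and $\mathbf I_T$ is scalar.

**Theorem 3.** *Locally near a generic point, and up to additive constants, the pairs $(U,V)$ with nonconstant $U$ for which $F+V$ is an integral are exactly the following.*

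**a)** *$z=0$, $\mathbf n=0$ (separable potentials). If $\lambda_1,\lambda_2$ are the eigenvalues of $\mathbf I_T-\mathbf x\otimes\mathbf x$, that is, elliptic coordinates on the face, then*

$$
U=\frac{\psi_1(\lambda_1)-\psi_2(\lambda_2)}{\lambda_1-\lambda_2},\qquad
V=2\,\frac{\lambda_2\psi_1(\lambda_1)-\lambda_1\psi_2(\lambda_2)}{\lambda_1-\lambda_2}.
$$

**b)** *$z=0$, $\mathbf n\ne0$, and $I_{12}=0$ when the first axis is directed along $\mathbf n$. Then*

$$
U=\mu/x_1^2,\qquad V=2(I_{22}-x_2^2)\,U .
$$

**c)** *$z\ne0$, $\mathbf n=0$ (Hooke potential). Then*

$$
U=\mu\,\mathbf x^2,\qquad V=2\mu\,(A\mathbf x,\mathbf x).
$$

**d)** *$z\neq0$, $\mathbf n\ne0$, and $\mathbf I_T-\mathbf c\otimes\mathbf c$ equals a scalar $\lambda$, where $\mathbf c=\mathbf n/z$ (Kepler potential). Then*

$$
U=\mu/|\mathbf x-\mathbf c|,\qquad V=2\bigl(\lambda-(\mathbf c,\mathbf x-\mathbf c)\bigr)U .
$$

*Proof.* The condition is again (3.6). Writing $\mathbf x^\perp=\gamma\times\mathbf x$, we split it into

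$$
(\mathbf n-z\mathbf x,\ \gamma\times\nabla U)=0,\qquad \nabla V=2(A-\mathbf x^\perp\otimes\mathbf x^\perp)\nabla U. \tag{4.1}
$$

Let $z=0$ and $\mathbf n=0$. The first equation is empty. The gradients of $\lambda_1,\lambda_2$ are eigenvectors of $\mathbf I_T-\mathbf x\otimes\mathbf x$, so the second equation says

$$
V_{\lambda_1}=2\lambda_2U_{\lambda_1},\qquad V_{\lambda_2}=2\lambda_1U_{\lambda_2}.
$$

Its compatibility condition is the classical Bertrand–Darboux equation $\partial_{\lambda_1}\partial_{\lambda_2}[(\lambda_1-\lambda_2)U]=0$. This gives a).

Let $z=0$ and $\mathbf n\neq0$. Then $U=U(x_1)$, and the compatibility condition is

$$
x_2\,(x_1U''+3U')=I_{12}\,U'' .
$$

Both sides must vanish, which gives b).

Let $z\ne0$, and put $\mathbf c=\mathbf n/z$, $\mathbf y=\mathbf x-\mathbf c$ and $\widetilde A=A-\mathbf c^\perp\otimes\mathbf c^\perp$. Then $U=\psi(\mathbf y^2/2)$ and

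$$
\nabla V=2\psi'\bigl[\widetilde A\mathbf y-(\mathbf c^\perp,\mathbf y)\,\mathbf y^\perp\bigr].
$$

The compatibility condition is

$$
\psi''\,(\mathbf y^\perp,\widetilde A\mathbf y)=(\mathbf c^\perp,\mathbf y)\,(\psi''\mathbf y^2+3\psi').
$$

On a circle $|\mathbf y|=\text{const}$, the left side is a second harmonic and the right side is a first harmonic. So both vanish.

If $\mathbf c=0$, then $\widetilde A$ is not scalar, so $\psi''=0$. This is c). If $\mathbf c\ne0$, then $\psi$ is a multiple of $|\mathbf y|^{-1}$ up to a constant, and $\widetilde A$ is scalar. This is d). In each case the stated $V$ satisfies (4.1), as differentiation shows. ∎

## 5. Conclusions

Table 1 compares the results for the asymmetric ball with the corresponding entries in the hierarchy of [1].

**Table 1. Asymmetric ball on a plane or a sphere, $\kappa\ne2$**

| Forces | Status in [1] | Result obtained here |
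|---|---|---|
| none | integral $F$; uniqueness not proved | $H$ and $F$ generate all polynomial integrals |
| rotor, with any potential | no extension of $F$ found | no additional integral of degree $\le3$ |
| nonconstant potential, no rotor | no extension to the Brun field found | an additional integral of degree $\le3$ exists exactly in the case (3.1), (3.2) |
| arbitrary potential and rotor | not considered | at most one additional independent polynomial integral |

Borisov and Mamaev observed that none of their examples has two additional integrals but no invariant measure. The Corollary shows that, within the class of polynomial integrals, the asymmetric ball with $\kappa\ne2$ cannot supply such an example in any potential field.

Three questions are not settled here.

1. For $\kappa=2$, a ball inside a sphere of twice its radius, the exponents in Lemma 3 coincide and the proof of Theorem 1 fails. For this value we have only classified the integrals of the form $F+V$.
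2. In the presence of forces other than (3.2), we have not excluded a single additional integral of even degree four or higher.
3. For the body with a flat face, we have classified the extensions of $F$ by a potential but have not proved that $F$ is unique.
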